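# THE ARGUMENT PRINCIPLE WITH ONE FREE COEFFICIENT AND MEROMORPHIC EXTENDIBILITY TO FINITE RIEMANN SURFACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\Phi$ be a continuous function on the boundary of a finite Riemann surface $M$ and let $N\ge 0$ be an integer. We show that $\Phi$ has a meromorphic extension to $M$ with at most $N$ poles if and only if the winding number of $\Phi+g$, whenever it is defined, is at least $-N$ for all $g\in A(M)$. The same is true with $f\Phi+1$, $f\in A(M)$, in place of $\Phi+g$. Nothing is assumed about the smoothness or the zeros of $\Phi$. This answers two questions of J. Globevnik and proves his conjecture on the winding number of $Pf+1$.

## 1. Introduction and the main result

Throughout, $M$ is a finite Riemann surface: a relatively compact domain in a Riemann surface, bordered by finitely many disjoint real analytic Jordan curves. Its boundary $bM$ is oriented so that $M$ lies to the left. We write $A=A(M)$ for the algebra of functions continuous on $\overline M=M\cup bM$ and holomorphic on $M$, and we identify these functions with their boundary values. If $\Psi$ is continuous and has no zero on $bM$, then $2\pi W(\Psi)$ denotes the total change of its argument along $bM$. Meromorphic extensions are understood to be continuous up to $bM$, and poles are counted with multiplicity.

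Globevnik [Gl3] proved that $\Phi\in C(bM)$ belongs to $A$ if $W(f\Phi+g)\ge0$ for all pairs $f,g\in A$ for which this number is defined. We show that either of the two coefficients can be taken equal to $1$, and that the resulting tests also count poles.

**THEOREM 1.1.** *Let $M$ be a finite Riemann surface, let $\Phi$ be a continuous function on $bM$ and let $N\ge0$ be an integer. The following are equivalent.*

(a) *$\Phi$ extends meromorphically through $M$ with at most $N$ poles.*

(b) *$W(\Phi+g)\ge -N$ for every $g\in A(M)$ such that $\Phi+g$ has no zero on $bM$.*

(c) *$W(f\Phi+1)\ge -N$ for every $f\in A(M)$ such that $f\Phi+1$ has no zero on $bM$.*

For $N=0$ the implication (b)$\Rightarrow$(a) was known for the disc [Gl1], [K] and for finitely connected plane domains [Gl2]. Its validity on finite Riemann surfaces is the question left open in [Gl3, Section 6].

For $N\ge1$ the characterization with two free coefficients was obtained in [Gl4] for the disc and in [Gl5] for plane domains and finite Riemann surfaces. Whether (b) suffices was asked at the end of [Gl5]. Raghupathi and Yattselev [RY] showed that it does when $M$ is the disc and $\Phi$ is Hölder continuous with exponent greater than $1/2$.

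For the disc and $N=0$, the implication (c)$\Rightarrow$(a) is Conjecture 1.2 of [Gl6]. It is stated there for polynomials $f$, which is equivalent by density. That paper proves (c)$\Rightarrow$(a) on the disc for $C^\infty$ functions with finitely many zeros, all of finite order. It also proves the conjecture for functions without zeros which either have winding number zero or satisfy the Hölder condition of [RY]. Thus Theorem 1.1 goes beyond the earlier results even for the disc.

The argument principle gives (a)$\Rightarrow$(b) and (a)$\Rightarrow$(c). Both converses reduce to the case $N=0$ of (c) if one divides by a test function of least winding number, a device taken from [Gl5, Theorem 5.1]. To treat that case we solve an extremal problem on a family of functions which is invariant under certain nonlinear transformations. This general plan is also that of [RY], where it is credited to Kirjackis and where compactness comes from the theory of multivalent functions. Here compactness comes from a one-sided bound for the derivative of the argument (Section 3). The family is constructed in Section 4. In Section 5 we show that a member which is a quotient of bounded holomorphic functions is itself holomorphic, and in Section 6 a nearest point argument produces such members.

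## 2. Preliminaries

On a neighbourhood of $\overline M$ there are a holomorphic $1$-form $\vartheta$ without zeros and, for each $p\in M$, a holomorphic function $z_p$ whose only zero is a simple zero at $p$ [F, §26].

Let $\omega_p$ be the harmonic measure of $p\in M$. Fix $o\in M$ and put $\omega=\omega_o$ and $L^r=L^r(\omega)$. The measure $\omega$ has a smooth positive density on $bM$. For $\rho\in L^1$ let $\mathcal H\rho(p)=\int\rho\,d\omega_p$. The Hardy space $H^r$ is the closed subspace of those $F\in L^r$ for which $\mathcal HF$ is holomorphic, and we write $F$ also for $\mathcal HF$. Thus $H^1\cap C(bM)=A$ and $H^1\cap L^\infty=H^\infty$. We use the following classical facts [H], [Re], [Ro].

**(H1)** Functions in $H^1$ attain their boundary values nontangentially almost everywhere, and $H^\infty$ is the algebra of all bounded holomorphic functions on $M$. Every $F\in H^1$ is a quotient of two functions in $H^\infty$, and $\log|F|\in L^1$ unless $F=0$.

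**(H2)** A complex measure on $bM$ annihilates $A$ if and only if it equals $F\vartheta$ with $F\in H^1$. Such a measure therefore annihilates $H^\infty$.

**Proposition 2.1.** *Let $m$ be a positive continuous function on $bM$ and let $Q\in H^\infty$ satisfy $|Q|\le m$ a.e. Then $Q$ is the limit in $L^2$ of functions $Q_n\in A$ with $|Q_n|\le m$ on $bM$.*

**Proof.** The set $B=\{P\in A:|P|\le m\text{ on }bM\}$ is convex and balanced. Let $k\in L^2$ satisfy $|\int Pk\,d\omega|\le1$ for all $P\in B$. By the Hahn–Banach theorem there is a measure $\lambda$ with $\int m\,d|\lambda|\le1$ such that $\lambda-k\omega$ annihilates $A$. By (H2), $\lambda$ is absolutely continuous and $|\int Qk\,d\omega|=|\int Q\,d\lambda|\le1$. So $Q$ cannot be separated from $B$ in $L^2$. ∎

We handle periods as in [Gl3, Section 2]. Fix a basis of $H_1(M,\mathbb Z)$, consisting of $\nu\ge0$ cycles. For real $\rho\in L^1$ let $2\pi c_1(\rho),\dots,2\pi c_\nu(\rho)$ be the periods of $*d\mathcal H\rho$, and put $c=(c_1,\dots,c_\nu)$. Then $c_j(\rho)=\int\rho\,\sigma_j\,d\omega$ with continuous real functions $\sigma_j$. There are smooth real functions $u_1,\dots,u_\nu$ on $bM$ with $c_i(u_j)=\delta_{ij}$. If $\rho$ is smooth and $c(\rho)\in\mathbb Z^\nu$, then $\rho=\log|Q|$ on $bM$ for an invertible $Q\in A$ which is smooth on $\overline M$.

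For smooth real $\rho$ let $T\rho\in A$ be the function, smooth on $\overline M$, determined by
$$\operatorname{Re}T\rho=\rho-\sum_j c_j(\rho)u_j\ \text{ on }bM,\qquad \operatorname{Im}T\rho(o)=0 .$$
Since $\int(T\rho)^2d\omega=T\rho(o)^2\ge0$, we have $\|\operatorname{Im}T\rho\|_2\le\|\operatorname{Re}T\rho\|_2$. Hence $T$ extends to a bounded operator from the real functions in $L^2$ to $H^2$. Every $h\in H^2$ equals $T(\operatorname{Re}h)+i\operatorname{Im}h(o)$. In particular, the smooth functions in $A$ are dense in $H^2$.

It also follows that
$$\Pi\ell=\ell-T(\operatorname{Re}\ell)-i\int\operatorname{Im}\ell\,d\omega$$
is a bounded real linear projection of $L^2$, with kernel $H^2$, onto the closed real subspace
$$V=\Big\{v\in L^2:\ \operatorname{Re}v\in\operatorname{span}_{\mathbb R}\{u_1,\dots,u_\nu\},\ \int\operatorname{Im}v\,d\omega=0\Big\}.$$
If $\ell$ is bounded, then $\ell-\Pi\ell\in H^2$ has bounded real part. Therefore
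$$e^{\ell-\Pi\ell}\ \text{ is an invertible element of }H^\infty\qquad(\ell\in L^\infty).\tag{2.1}$$

Using the orientation, we regard real $1$-forms on $bM$ as measures, and hence as distributions. An inequality between distributions means that their difference is a positive measure, finite on compact sets. For smooth real $\rho$ let $\Lambda\rho$ be the restriction of $*d\mathcal H\rho$ to $bM$. Green's identity gives $\int\chi\,\Lambda\rho=\int\rho\,\Lambda\chi$ for smooth $\chi$, and this formula defines the distribution $\Lambda\rho$ for every real $\rho\in L^1$. Put
$$D\ell=d\operatorname{Im}\ell-\Lambda\operatorname{Re}\ell\qquad(\ell\in L^1).$$
The operator $D$ is continuous from $L^1$ to the distributions. By the Cauchy–Riemann equations it vanishes on the smooth functions in $A$, hence on $H^2$. Thus
$$D\Pi\ell=D\ell\qquad(\ell\in L^2).\tag{2.2}$$

## 3. A lower bound for the derivative of the argument

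Call $\phi\in C(bM)$ *admissible* if $W(1+f\phi)\ge0$ for every $f\in A$ such that $1+f\phi$ has no zero on $bM$. Our aim is to prove that admissible functions belong to $A$. We denote the zero set of $\phi$ by $E$.

**Proposition 3.1.** *If $\phi\not\equiv0$ is admissible, then $\log|\phi|\in L^1$. In particular, $\omega(E)=0$.*

**Proof.** Suppose that $\int\log|\phi|\,d\omega=-\infty$. Let $\lambda$ be a measure annihilating $A\phi$, and let $k\vartheta$ be its absolutely continuous part. By (H2), $\phi\lambda=F\vartheta$ with $F\in H^1$. Then $F=\phi k$ a.e., so $\int\log|F|\,d\omega=-\infty$, and $F=0$ by (H1). Thus $\lambda$ is carried by $E$.

Consequently every continuous function vanishing on $E$ is a uniform limit of functions in $A\phi$. Choose a continuous function $\Psi$ without zeros, equal to $1$ outside a small arc in $bM\setminus E$, with $W(\Psi)=-1$. If $f\phi$ is close enough to $\Psi-1$, then $W(1+f\phi)=-1$, a contradiction. ∎

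**Proposition 3.2.** *Every point $x_0\in bM$ is interior to a closed arc $J\subset bM$ for which there are smooth nonnegative functions $\beta_0,\dots,\beta_\nu$ on $bM$, vanishing on $J$, such that*
$$\beta_0>0\ \text{ on }bM\setminus J,\qquad c(\beta_0)=0,\qquad c_i(\beta_j)=\delta_{ij}\quad(1\le i,j\le\nu).$$

**Proof.** The functions $\sigma_j$ are linearly independent and have mean zero. So each nontrivial real combination of them is negative at some point other than $x_0$. By compactness of the unit sphere of $\mathbb R^\nu$, there is a short arc $J$ around $x_0$ such that each nontrivial combination is negative somewhere outside $J$. The convex cone
$$\{c(\beta):\ \beta\ge0\text{ smooth},\ \beta=0\text{ on }J\}$$
then lies in no closed half-space, so it is all of $\mathbb R^\nu$. This gives $\beta_1,\dots,\beta_\nu$. To get $\beta_0$, take a smooth nonnegative function with zero set $J$ and cancel its periods by adding a suitable $\beta$. ∎

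Given such an arc, put $\zeta=iT\beta_0\in A$, so that $\operatorname{Im}\zeta=\beta_0$ on $bM$. Then $\zeta$ is real on $J$ and $\operatorname{Im}\zeta>0$ on $\overline M\setminus J$. By Hopf's lemma and the Cauchy–Riemann equations, $\zeta$ has a positive derivative along the interior of $J$. We use $\zeta$ to identify $J$ with a real interval.

Let $\phi\not\equiv 0$ be admissible. By Proposition 3.1 the distribution
$$D\log\phi:=d\arg\phi-\Lambda\log|\phi|$$
is well defined on $bM\setminus E$. Choose smooth functions $\rho_k$ on $bM$ with
$$\log(|\phi|+2^{-k-1})<\rho_k<\log(|\phi|+2^{-k}).\tag{3.1}$$
They decrease to $\log|\phi|$, in $L^1$ and uniformly on compact subsets of $bM\setminus E$.

**Proposition 3.3.** *There is a constant $C$, depending only on $M$, such that every admissible $\phi\not\equiv0$ satisfies*
$$D\log\phi\ge-C\omega\quad\text{on }bM\setminus E .$$

**Proof.** Let $J,\beta_j,\zeta$ be as above, and let $I$ be a compact interval in the interior of $J$ which misses $E$. We shall prove that for some $t\in[0,1]^\nu$
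$$D\log\phi\ge\Lambda\Big(\beta_0+\sum_{j=1}^\nu t_j\beta_j\Big)\quad\text{in the interior of }I.\tag{3.2}$$
The right side is at least $-C_J\omega$, where $C_J$ does not depend on $\phi$, $I$ or $t$. Since the interiors of finitely many arcs $J$ cover $bM$, the proposition will follow.

*Step 1. Normalizing the modulus.* Choose $t^k\in[0,1]^\nu$ with $c(\rho_k)+t^k\in\mathbb Z^\nu$. There are invertible $Q_k\in A$, smooth on $\overline M$, with
$$\log|Q_k|=-\rho_k-\beta_0-\sum_{j=1}^\nu t^k_j\beta_j\quad\text{on }bM.$$
The functions $\psi_k=Q_k\phi$ satisfy
$$\log|\psi_k|\le-\beta_0\ \text{ on }bM,\qquad \log|\psi_k|\to0\ \text{ uniformly on }I.\tag{3.3}$$

The boundary values of $\log|Q_k|$ are bounded in $L^1$ and uniformly bounded near $I$. Hence the harmonic functions $\log|Q_k|$ are uniformly bounded on some smoothly bounded simply connected subdomain of $M$ whose boundary contains $I$. Apply the theorem of M. Riesz on conjugate functions in this subdomain. After multiplying the $Q_k$ by constants of modulus one, we obtain continuous arguments $\gamma_k$ of $\psi_k$ on $I$ which are bounded in $L^3(I)$.

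Pass to a subsequence for which $t^k\to t$ and $\gamma_k\to\gamma$ weakly in $L^3(I)$. Since $d\gamma_k=d\arg\phi+\Lambda\log|Q_k|$, the difference of the two sides of (3.2) is $d\gamma$. So we must show that $\gamma$ agrees a.e. with a nondecreasing function.

Suppose that it does not. Then there are interior points $a<b$ of $I$, both Lebesgue points of $\gamma$ in the $L^3$ sense, with $\gamma(a)>\gamma(b)$. Multiplying all $Q_k$ by one constant of modulus one, we may assume that $\gamma(a)>0>\gamma(b)$ and that
$$4\varepsilon:=\operatorname{dist}\big(\{\gamma(a),\gamma(b)\},\,2\pi\mathbb Z\big)>0 .$$

Put $g=\delta(\zeta-a)(b-\zeta)$ with $\delta>0$. This function is real on $J$, positive on $(a,b)$ and negative on $J\setminus[a,b]$. Its real part is negative near the endpoints of $J$, and on the rest of $bM\setminus J$ the function $\beta_0$ has a positive lower bound. We can therefore fix $\delta$ so small that
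$$\operatorname{Re}g<\beta_0/2\quad\text{on }bM\setminus J.\tag{3.4}$$

*Step 2. Making the argument almost constant near $a$ and $b$.* For $y\in\{a,b\}$ let $I_y=[y-\eta,y+\eta]$, where $\eta>0$ is so small that these intervals are disjoint and contained in $I$. In this step $K$ denotes constants independent of $k$ and $\eta$.

Let $\kappa(s)=s-\sqrt{s^2-1}$ be the branch which is holomorphic on the upper half-plane, continuous on its closure, and satisfies $|\kappa|\le1$. It is real for real $s$ with $|s|\ge1$, and $\kappa(\cos\theta)=e^{-i\theta}$ for $0\le\theta\le\pi$. From $\kappa+1/\kappa=2s$ we get
$$|\kappa(s)|\le\frac1{|s|},\qquad|\operatorname{Im}\kappa(s)|=\frac{2|\kappa(s)|^2}{1-|\kappa(s)|^2}\operatorname{Im}s\qquad(|s|>1).\tag{3.5}$$
Put $\kappa_y=\kappa((\zeta-y)/\eta)\in A$.

The function $\theta\mapsto\gamma_k(y+\eta\cos\theta)$ is continuous and even. Choose a Fejér mean $\sum_{n\ge0}\alpha_n\cos n\theta$ which differs from it by less than $\varepsilon$. The coefficients depend on $y,k,\eta$. Since $(1-s^2)^{-1/2}\in L^{3/2}(-1,1)$, Hölder's inequality gives
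$$|\alpha_n|\le\frac2\pi\int_0^\pi|\gamma_k(y+\eta\cos\theta)|\,d\theta\le K\eta^{-1/3}.$$
Define the finite sum
$$h_y=-i\sum_{n\ge1}\alpha_n\kappa_y^{\,n}\in A .$$
Then
$$\operatorname{Re}h_y=0\ \text{ on }J\setminus(y-\eta,y+\eta),\qquad|\gamma_k+\operatorname{Im}h_y-\alpha_0|<\varepsilon\ \text{ on }I_y.\tag{3.6}$$

On $bM\setminus J$ the function $|\zeta-y|$ has a positive lower bound. So for small $\eta$, (3.5) gives $|\kappa_y|\le K\eta\le1/2$ and $|\operatorname{Im}\kappa_y|\le K\eta\beta_0$ there. As $|\operatorname{Im}\kappa_y^{\,n}|\le n|\kappa_y|^{n-1}|\operatorname{Im}\kappa_y|$, it follows that $|\operatorname{Re}h_y|\le K\eta^{2/3}\beta_0$ on $bM\setminus J$. The first estimate in (3.5) likewise gives $|h_a|\le K\eta^{2/3}$ on $I_b$ and $|h_b|\le K\eta^{2/3}$ on $I_a$.

Now fix $\eta$ so small that, for all $k$,
$$|\operatorname{Re}(h_a+h_b)|\le\beta_0/2\ \text{ on }bM\setminus J,\qquad|h_a|<\varepsilon\ \text{ on }I_b,\qquad|h_b|<\varepsilon\ \text{ on }I_a,\tag{3.7}$$
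and so small that
$$\Big|\frac1\pi\int_0^\pi\gamma(y+\eta\cos\theta)\,d\theta-\gamma(y)\Big|<\varepsilon\qquad(y=a,b).$$
The last requirement can be met by Hölder's inequality and the choice of $a$ and $b$. We have $\alpha_0=\frac1\pi\int_0^\pi\gamma_k(y+\eta\cos\theta)\,d\theta$. So by weak convergence and (3.3) we can next fix $k$ so large that
$$|\alpha_0-\gamma(y)|<\varepsilon\quad(y=a,b),\qquad\log|\psi_k|+g>0\ \text{ on }X:=[a+\eta,b-\eta].\tag{3.8}$$

*Step 3. A negative winding number.* Put
$$\Psi=\psi_k\exp(g+h_a+h_b)\in A\phi .$$
By (3.3), (3.4) and (3.6)–(3.8),
$$|\Psi|>1\ \text{ on }X,\qquad|\Psi|<1\ \text{ on }bM\setminus(I_a\cup X\cup I_b).$$
The function $\Theta=\gamma_k+\operatorname{Im}(h_a+h_b)$ is a continuous argument of $\Psi$ on $I$, and $|\Theta-\gamma(y)|<3\varepsilon$ on $I_y$. Hence $\Psi$ omits $[0,\infty)$ on $I_a\cup I_b$. In particular, $\Psi-1$ has no zero on $bM$.

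On the closure of $bM\setminus X$ the function $\Psi-1$ omits $[0,\infty)$, so it has a continuous argument with values in $(0,2\pi)$. On $X$ it has the continuous argument $\Theta+\operatorname{Arg}(1-1/\Psi)$, where $\operatorname{Arg}$ is the principal value. At an endpoint of $X$ none of the numbers $\Psi-s$, $0\le s\le1$, lies in $[0,\infty)$, so $\Theta+\operatorname{Arg}(1-s/\Psi)$ stays in one component of $\mathbb R\setminus2\pi\mathbb Z$. Thus, at the endpoint belonging to $I_y$, the second argument minus the first equals $2\pi\lfloor\gamma(y)/2\pi\rfloor$. Consequently
$$W(1-\Psi)=\Big\lfloor\frac{\gamma(b)}{2\pi}\Big\rfloor-\Big\lfloor\frac{\gamma(a)}{2\pi}\Big\rfloor<0 .$$
This contradicts the admissibility of $\phi$ and proves (3.2). ∎

## 4. Deformations of an admissible function

In this section and the next we fix an admissible $\phi\not\equiv0$ and put
$$\mu=D\log\phi+C\omega .$$
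By Proposition 3.3 this is a positive measure on $bM\setminus E$, finite on compact subsets. We begin by dividing $\phi$ by an outer factor.

**Proposition 4.1.** *There are $w\in L^\infty$, a positive continuous function $m$ on $bM$, and functions $P_k\in A$ such that*
$$|w|=m\ \text{ a.e.},\qquad P_k\phi\to w\ \text{ in }L^2,\qquad\limsup_{k\to\infty}\|P_k\phi/m\|_\infty\le1,$$
*and such that $w\in H^2$ implies $\phi\in A$.*

**Proof.** With $\rho_k$ as in (3.1), put $h_k=T\rho_k$, $P_k=e^{-h_k}$ and $m_k=\exp\sum_jc_j(\rho_k)u_j$. The $m_k$ converge uniformly to a positive continuous function $m$. We have $|P_k\phi|=|\phi|e^{-\rho_k}m_k\le m_k$, and $|P_k\phi|\to m$ outside $E$. The real numbers $h_k(o)=\int(\rho_k-\log m_k)\,d\omega$ converge by Proposition 3.1.

For $l>k$ the function $G=e^{h_l-h_k}$ satisfies $|G|\le m_k/m_l$ on $bM$. Therefore
$$\|G-1\|_2^2=\|G\|_2^2-2G(o)+1\to0\qquad(l>k\to\infty).$$
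Since $P_k\phi-P_l\phi=(G-1)P_l\phi$, the sequence $P_k\phi$ converges in $L^2$. Its limit $w$ has modulus $m$ a.e.

Finally, the functions $e^{h_k}\in A$ are uniformly bounded, so $\phi-e^{h_k}w=e^{h_k}(P_k\phi-w)\to0$ in $L^2$. If $w\in H^2$, this gives $\phi\in H^2\cap C(bM)=A$. ∎

For $v\in V$ put
$$w_v=we^{-v}.$$
The real parts of the elements of $V$ form a finite dimensional space of smooth functions. Hence, for $v_n,v\in V$,
$$v_n\to v\text{ in }L^1\quad\Longrightarrow\quad|w_{v_n}|\to|w_v|\text{ in }L^\infty\ \text{ and }\ w_{v_n}\to w_v\text{ in }L^2.\tag{4.1}$$

Let $\mathcal L$ be the set of all $\ell\in C(bM)$ with $e^\ell\in1+A\phi$. Let $S$ be the closure of $\Pi(\mathcal L)$ in $V$ with respect to the $L^1$ norm. Note that $0\in S$. When $|\psi|<1$, the logarithm $\log(1+\psi)$ is always the principal one.

**Proposition 4.2.**

(i) *Every $v\in S$ satisfies $Dv\le\mu$ on $bM\setminus E$.*

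(ii) *Every sequence in $S$ which is bounded in $L^2$ has a subsequence converging weakly in $L^2$ to an element of $S$.*

(iii) *Let $v\in S$, $\psi\in H^\infty w_v$ and $\|\psi\|_\infty<1$. Then $v'=v+\Pi\log(1+\psi)$ belongs to $S$, and*
$$H^\infty w_{v'}=H^\infty\,\frac{w_v}{1+\psi}.$$

**Proof.** (i) Let $\ell\in\mathcal L$ and $e^\ell=1+f_0\phi$. For $f\in A$ we have
$$1+f\phi e^{-\ell}=e^{-\ell}\big(1+(f_0+f)\phi\big),$$
and $W(e^{-\ell})=0$. So $\phi e^{-\ell}$ is admissible, with zero set $E$. Proposition 3.3 gives $D\log\phi-D\ell\ge-C\omega$, that is, $D\ell\le\mu$. Now use (2.2) and the continuity of $D$.

(ii) Let $v_n\in S$ be bounded in $L^2$. We may assume that $\operatorname{Re}v_n$ converges in $C^\infty(bM)$. By (i) there is a constant $K$ such that
$$d\operatorname{Im}v_n=Dv_n+\Lambda\operatorname{Re}v_n\le\mu+K\omega\quad\text{on }bM\setminus E .$$
On a compact arc in $bM\setminus E$ we can therefore write $\operatorname{Im}v_n=F-F_n$ a.e., where $F$ is a fixed bounded function and the $F_n$ are nondecreasing. Being bounded in $L^2$, the $F_n$ are uniformly bounded on compact subsets of the interior of the arc.

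Since $\omega(E)=0$, Helly's selection theorem and a diagonal argument give a subsequence of $v_n$ converging a.e. on $bM$. It is bounded in $L^2$, so it converges in $L^1$ and weakly in $L^2$. Its limit lies in $V$, and hence in $S$.

(iii) The displayed identity follows from (2.1). To show that $v'\in S$, write $\psi=Qw_v$ with $Q\in H^\infty$, and choose $r$ with $\|\psi\|_\infty<r<1$.

Assume first that $v=\Pi\ell$ with $\ell\in\mathcal L$. By (2.1), $\psi=Q'we^{-\ell}$ with $Q'\in H^\infty$, and $|Q'|\le r|e^\ell|/m$ a.e. By Proposition 2.1 there are $Q_n\in A$ which obey the same bound and tend to $Q'$ in $L^2$. The functions $\psi_n=Q_nP_n\phi e^{-\ell}$ tend to $\psi$ in $L^2$, and $\limsup\|\psi_n\|_\infty\le r$. For large $n$ the function $\ell+\log(1+\psi_n)$ belongs to $\mathcal L$, because its exponential is $e^\ell+Q_nP_n\phi$. The images of these functions under $\Pi$ tend to $v'$ in $L^2$. So $v'\in S$.

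In general, choose $v_n\in\Pi(\mathcal L)$ tending to $v$ in $L^1$. By (4.1), $\|Qw_{v_n}\|_\infty<r$ for large $n$, and $Qw_{v_n}\to\psi$ in $L^2$. The elements $v_n+\Pi\log(1+Qw_{v_n})$ belong to $S$ by the first case, and they tend to $v'$ in $L^1$. ∎

## 5. The case when $w_v$ is a quotient of bounded holomorphic functions

**Proposition 5.1.** *Let $v\in S$ and suppose that $w_v=G/F$ a.e., where $F,G\in H^\infty$ and $F\not\equiv0$. Then $w_v\in H^\infty$.*

**Proof.** Assume that $w_v\notin H^\infty$. We use Proposition 4.2(iii) to create a pole and then to move it towards $bM$, until Proposition 4.2(i) is violated.

The function $G/F$ is unbounded on $M\setminus F^{-1}(0)$, since otherwise it would extend to a bounded holomorphic function with boundary values $w_v$. Choose $p\in M$ with $F(p)\ne0$ and $|G(p)/F(p)|>\|w_v\|_\infty$, and put $\alpha=-F(p)/G(p)$. Then $\|\alpha w_v\|_\infty<1$, so Proposition 4.2(iii) gives $v'\in S$ with
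$$H^\infty w_{v'}=H^\infty\,\frac G{F+\alpha G}.$$
Since $F+\alpha G$ vanishes at $p$, we have $(F+\alpha G)/z_p\in H^\infty$. Hence $G/z_p\in H^\infty w_{v'}$.

Let $M'=\{q\in M:G(q)\ne0\}$, a connected dense open subset of $M$. Call $q\in M'$ *attainable* if there is $v_q\in S$ such that
$$G/z_q\in H^\infty w_{v_q},\qquad Dv_q=Dv'+2\pi(\omega_q-\omega_p).\tag{5.1}$$
This does not depend on the choice of $z_q$. The point $p$ is attainable. We claim that each $q_0\in M'$ has a neighbourhood $B$ in which either all points or no points are attainable.

Put $z=z_{q_0}$. If $B\subset M'$ is small, then for $q\in B$ the only zero of $z-z(q)$ on $\overline M$ is a simple zero at $q$, so we may take $z_q=z-z(q)$. For $q,q'\in B$ put
$$\tau=\frac{z(q)-z(q')}{G(q')},\qquad\psi=\frac{\tau G}{z_q},\qquad R=\frac{z_{q'}}{z_q},\qquad Y=1+\tau\,\frac{G-G(q')}{z_{q'}} .$$
Then $Y\in H^\infty$ and $1+\psi=RY$. Shrink $B$ so that $\psi$, $R-1$ and $Y-1$ have norm less than $1/2$ in $L^\infty$ for all $q,q'\in B$. Then $\log(1+\psi)=\log R+\log Y$ a.e. on $bM$, and $\log Y\in H^\infty$.

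Let $\mathcal G_q$ be the positive Green function with pole at $q$, so that $-{*d\mathcal G_q}=2\pi\omega_q$ on $bM$. On $M$ we have $\log|R|=\mathcal H(\log|R|)-\mathcal G_{q'}+\mathcal G_q$, and along $bM$ we have $d\arg R=*d\log|R|$. Hence
$$D\log(1+\psi)=D\log R=2\pi(\omega_{q'}-\omega_q).\tag{5.2}$$

Suppose that $q$ is attainable. Then $\psi\in H^\infty w_{v_q}$, so $v_{q'}=v_q+\Pi\log(1+\psi)$ belongs to $S$. Since $Y$ is invertible in $H^\infty$, we have $H^\infty w_{v_{q'}}=H^\infty w_{v_q}/R$, and this space contains $G/(z_qR)=G/z_{q'}$. By (2.2) and (5.2), the second condition in (5.1) also holds for $q'$. This proves the claim, and by connectedness every point of $M'$ is attainable.

By Proposition 4.2(i), $\mu'=\mu-Dv'+2\pi\omega_p$ is a positive measure on $bM\setminus E$, finite on compact subsets. By the same proposition and (5.1),
$$2\pi\omega_q\le\mu'\quad\text{on }bM\setminus E\qquad(q\in M').$$
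Let $x\in bM\setminus E$ and let $q\to x$ within $M'$. Then $\omega_q$ tends weakly to the unit mass at $x$, so $\mu'(\{x\})\ge2\pi$. This cannot hold at every point of a compact arc, and we have reached a contradiction. ∎

## 6. Completion of the proof of Theorem 1.1

**Proposition 6.1.** *Every admissible function belongs to $A$.*

**Proof.** Suppose that $\phi$ is admissible and $\phi\notin A$. We use the notation of Section 4. By Proposition 4.1, $w\notin H^2$. Since $H^2$ is closed, (4.1) gives $\varepsilon>0$ such that
$$w_v\notin H^2\qquad(v\in V,\ \|v\|_2\le2\varepsilon).\tag{6.1}$$

Choose $x\in bM\setminus E$ with $\mu(\{x\})=0$. Let $\xi$ be a real step function on $bM$ with an upward jump at $x$, such that $\int\xi\,d\omega=0$ and $\|\xi\|_2\le\varepsilon$. Put $v_0=i\xi\in V$. The measure $Dv_0=d\xi$ has a positive atom at $x$, so $v_0\notin S$ by Proposition 4.2(i).

By Proposition 4.2(ii) and the weak lower semicontinuity of the norm, there is a point $v\in S$ nearest to $v_0$ in $L^2$. We have $v\ne v_0$. Since $0\in S$, we also have $\|v\|_2\le2\varepsilon$.

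The bounded real linear functional
$$\lambda(\ell)=\operatorname{Re}\int(\Pi\ell)\,\overline{(v-v_0)}\,d\omega\qquad(\ell\in L^2)$$
is nonzero, because $\lambda(v-v_0)=\|v-v_0\|_2^2$. So $\lambda(\ell)=\operatorname{Re}\int\ell k\,d\omega$ for some $k\in L^2$, $k\ne0$.

Since $\Pi$ vanishes on $A$, so does $\lambda$. Let $Q\in A$. For real $t$ near $0$, Proposition 4.2(iii) shows that $S$ contains
$$v+\Pi\log(1+tQw_v)=v+t\,\Pi(Qw_v)+O(t^2),$$
the remainder being measured in $L^2$. The distance from this point to $v_0$ is least at $t=0$, and therefore $\lambda(Qw_v)=0$.

Both $A$ and $Aw_v$ are complex linear spaces. It follows that the measures $k\omega$ and $w_vk\omega$ annihilate $A$. By (H2), $k\omega=F\vartheta$ and $w_vk\omega=G\vartheta$ with $F,G\in H^1$ and $F\ne0$. By (H1), $w_v=G/F$ is a quotient of two functions in $H^\infty$. Proposition 5.1 now gives $w_v\in H^\infty$, contrary to (6.1). ∎

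**Proof of Theorem 1.1.** If (a) holds, then $\Phi+g$ and $f\Phi+1$ extend meromorphically with at most $N$ poles, and the argument principle gives (b) and (c).

Assume (b). The winding numbers in (b) form a set of integers which is bounded below, and it is nonempty because $g$ may be a large constant. Let its least element $-n\ge-N$ be attained by $\Psi=\Phi+g_0$. Put $\phi=1/\Psi$. For $f\in A$,
$$1+f\phi=\frac{\Phi+g_0+f}{\Psi}.\tag{6.2}$$
By minimality $\phi$ is admissible, so $\phi\in A$ by Proposition 6.1. It has no zero on $bM$ and $W(\phi)=n$, so it has exactly $n$ zeros in $M$. Thus $\Phi=1/\phi-g_0$ extends meromorphically with $n\le N$ poles.

Assume (c). The set of winding numbers in (c) contains $0$. Let its least element $-n\ge-N$ be attained by $\Psi=f_0\Phi+1$. Put $\phi=\Phi/\Psi$. For $f\in A$,
$$1+f\phi=\frac{(f_0+f)\Phi+1}{\Psi}.\tag{6.3}$$
Again $\phi$ is admissible, so $\phi\in A$. Then $1/\Psi=1-f_0\phi$ belongs to $A$, has no zero on $bM$, and has exactly $n$ zeros in $M$. Hence $\Phi=\phi/(1-f_0\phi)$ extends meromorphically with at most $n\le N$ poles. ∎

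## 7. Two remarks

Theorem 1.1 allows us to find all the winding numbers that occur. Let $N(\Phi)$ be the number of poles of the meromorphic extension of $\Phi$, with $N(\Phi)=\infty$ if there is no such extension.

**Proposition 7.1.** *Let $\Phi\in C(bM)$, $\Phi\not\equiv0$. The values of $W(\Phi+g)$, $g\in A$, are exactly the integers $n\ge-N(\Phi)$. The same holds for the values of $W(f\Phi+1)$, $f\in A$.*

**Proof.** Both sets contain $0$, and by Theorem 1.1 both have infimum $-N(\Phi)$. It remains to show that together with $n$ they contain $n+1$. By the identities (6.2) and (6.3), applied to a test function $\Psi$ with $W(\Psi)=n$, it suffices to find, for any continuous $\phi\not\equiv0$, an $f\in A$ with $W(1+f\phi)=1$.

Take $x_0$ with $\phi(x_0)\ne0$, and let $J$ and $\zeta$ be as in Section 3. Adding a real constant, assume that $\zeta(x_0)=0$. For $\eta>0$ the function $B=(\zeta-i\eta)/(\zeta+i\eta)$ belongs to $A$, is bounded by $1$, and has modulus $1$ on $J$. As $\eta\to0$, it tends to $1$ uniformly outside each neighbourhood of $x_0$, and the change of its argument along $J$ tends to $2\pi$. So for small $\eta$ we have $|B|\ge1/2$ on $bM$ and $W(B)=1$.

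With $f=(B-1)/\phi(x_0)$, the difference $1+f\phi-B=(B-1)(\phi/\phi(x_0)-1)$ tends to $0$ uniformly on $bM$. Hence $W(1+f\phi)=1$ for small $\eta$. ∎

If $g$ is invertible in $A$, then $W(\Phi+g)=W(g^{-1}\Phi+1)$, so these tests are common to (b) and (c). They are not sufficient by themselves, even on the unit disc $\Delta$.

**Proposition 7.2.** *For small $\varepsilon>0$ the function $\Phi(z)=z+\varepsilon^2/z$, which does not belong to $A(\Delta)$, satisfies $W(\Phi+g)\ge0$ for every invertible $g\in A(\Delta)$ such that $\Phi+g$ has no zero on $b\Delta$.*

**Proof.** If $W(\Phi+g)<0$, then $\Phi+g$ has no zero in $\Delta$. So $R=-\Phi/g$ maps the annulus $\varepsilon<|z|<1$ holomorphically into $\mathbb C\setminus\{0,1\}$. By the argument principle, the image of the circle $|z|=\sqrt\varepsilon$ has winding number $1$ around $0$ and $-1$ around $1$. By the Schwarz–Pick lemma its hyperbolic length is at most $2\pi^2/\log(1/\varepsilon)$.

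Every sufficiently short closed curve in the hyperbolic metric of $\mathbb C\setminus\{0,1\}$ is freely homotopic to a multiple of a loop around $0$, $1$ or $\infty$. Its pair of winding numbers around $0$ and $1$ is then $(n,0)$, $(0,n)$ or $(n,n)$ for some integer $n$. This excludes $(1,-1)$ when $\varepsilon$ is small. ∎

## REFERENCES

[F] O. Forster: *Lectures on Riemann Surfaces.* Graduate Texts in Math. 81, Springer, New York, 1981.

[Gl1] J. Globevnik: Holomorphic extendibility and the argument principle. Contemp. Math. 382 (2005) 171–175.

[Gl2] J. Globevnik: The argument principle and holomorphic extendibility. J. Analyse Math. 94 (2004) 385–395.

[Gl3] J. Globevnik: The argument principle and holomorphic extendibility to finite Riemann surfaces. Math. Z. 253 (2006) 219–225.

[Gl4] J. Globevnik: Meromorphic extendibility and the argument principle. Publ. Mat. 52 (2008) 171–188.

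[Gl5] J. Globevnik: On meromorphic extendibility. J. Math. Anal. Appl. 351 (2009) 285–290.

[Gl6] J. Globevnik: The winding number of $Pf+1$ for polynomials $P$ and meromorphic extendibility of $f$. arXiv:1202.1669 (2012).

[H] M. Heins: *Hardy Classes on Riemann Surfaces.* Lecture Notes in Math. 98, Springer, Berlin, 1969.

[K] D. Khavinson: A note on a theorem of J. Globevnik. Contemp. Math. 382 (2005) 227–228.

[RY] M. Raghupathi, M. L. Yattselev: Meromorphic extendibility and rigidity of interpolation. J. Math. Anal. Appl. 377 (2011) 828–833.

[Re] A. H. Read: A converse of Cauchy's theorem and applications to extremal problems. Acta Math. 100 (1958) 1–22.

[Ro] H. L. Royden: The boundary values of analytic and harmonic functions. Math. Z. 78 (1962) 1–24.
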